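# Instance-Optimal Zeroth-order Optimization with Error Certificates over Arbitrary Function Classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the maximization of a black-box function $f$ from a known class $\mathcal F$, when the algorithm must certify the accuracy of its answer. The optimal number of evaluations for each individual $f$ is understood for Lipschitz classes, up to factors exponential in the dimension. We give an instance-optimal algorithm for arbitrary classes. On every $f$, it is within a factor $O(\log(1/\varepsilon))$ of an algorithm that knows $f$ in advance but must certify accuracy $\Theta(\varepsilon)$ on a slight enlargement of the tripled class $\mathcal F+(\mathcal F-\mathcal F)$. No dimension, metric or convexity enters the bound, and both the tripling and the logarithm are necessary. With noisy evaluations we prove an analogous theorem for all bounded convex classes, with a constant enlargement and a constant ratio at high confidence. For Hölder and Matérn classes of any smoothness $s>1$, no enlargement is needed and the complexity is an explicit integral. We also show that noise-free GP-UCB is instance-optimal, in the enlarged sense, for every continuous kernel.

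## 1 Introduction

An optimizer of an expensive function should know when it may stop. Stopping requires a proof, based on the observed values and on prior knowledge, that no unexplored point is much better than the current recommendation. The cost of this proof depends strongly on the function. Two questions arise. How many evaluations does a given function require? Can one algorithm come close to that number on all functions?

For Lipschitz functions on a subset of $\mathbb R^d$, Bachoc, Cesari and Gerchinovitz (2021) answered both questions with the integral $\int(\max f-f+\varepsilon)^{-d}$, up to a logarithm and factors exponential in $d$. In practice, prior knowledge is more often a kernel, a higher order of smoothness, or some structural model. We answer the two questions for general classes.

### 1.1 Setting: Zeroth-order Optimization over a Class with Error Certificates

**Function class.** Let $\mathcal X$ be a compact metric space, possibly finite. The learner knows a set $\mathcal F$ of real functions on $\mathcal X$ that contains $f$. For $\theta>0$, put
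$$\mathcal H:=\{g-g':g,g'\in\mathcal F\},\qquad \mathcal F^\theta:=\mathcal F+\theta\mathcal H .$$

**Assumption 1.** The class $\mathcal F$ is equicontinuous, and $\varepsilon_0:=\sup\{h(x)-h(y):h\in\mathcal H,\ x,y\in\mathcal X\}$ is finite.

This assumption holds throughout. If $\mathcal F$ is the ball of radius $L$ of a seminorm, then $\mathcal H$ and $\mathcal F^\theta$ are the balls of radii $2L$ and $(1+2\theta)L$. If $\mathcal F$ consists of two-layer networks with $k$ neurons and bounded weights, then $\mathcal F^\theta$ consists of such networks with $3k$ neurons.

**Protocol.** At round $n$, an algorithm picks $x_n$, observes $f(x_n)$, and outputs a recommendation $\hat x_n$ and a certificate $\xi_n\in[0,\infty]$. These are deterministic measurable functions of the observations. The algorithm is *certified on* a set $\mathcal G$ of continuous functions if, for every $g\in\mathcal G$, its run on $g$ satisfies $\max g-g(\hat x_n)\le\xi_n$ for all $n$. Define
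$$\sigma(A,f,\varepsilon):=\inf\{n\ge1:\xi_n\le\varepsilon\},\qquad \mathrm{OPT}_{\mathcal G}(f,\varepsilon):=\inf_{A\text{ certified on }\mathcal G}\sigma(A,f,\varepsilon).$$
The algorithm in the last infimum may be tailored to $f$. Noise and randomization are introduced in Section 4.

### 1.2 Main Contributions and Outline of the Paper

**Theorem (Informal statement).** *For every class $\mathcal F$ and every $\eta\in(0,1/2]$, there is an algorithm $A$, certified on $\mathcal F$, such that for all $f\in\mathcal F$ and $\varepsilon\le\varepsilon_0$,*
$$\sigma(A,f,\varepsilon)\le\frac{14}{\eta^2}\log\Big(\frac{2\varepsilon_0}{\eta\varepsilon}\Big)\,\mathrm{OPT}_{\mathcal F^{1+6\eta}}(f,\eta\varepsilon).$$
*No such bound holds with $\mathcal F^\theta$ for $\theta<1$, and the logarithm cannot be removed for any fixed $\theta$.*

For a ball of radius $L$, we prove more precisely that the benchmark needs radius just above $L+2\|f\|$, and that this threshold is exact.

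**Detailed contributions and outline of the paper.**

- As a warmup, Section 2 shows that noise-free GP-UCB is within a logarithmic factor of every algorithm certified on a larger ball. This holds even if the competitor may observe derivatives or other linear functionals.
- Section 3 proves the bound above (Theorem 1).
- Section 4 gives matching bounds under noise for every bounded convex class (Theorem 2).
- Section 5 evaluates both complexities for Hölder and Matérn classes of smoothness $s>1$ (Theorem 3).
- Section 6 shows that the tripling and the logarithm are necessary. It also shows that, without enlargement, every algorithm loses a factor exponential in $d$ on Lipschitz classes.

Bachoc et al. (2021) asked about metric spaces and about removing the exponential dependence on $d$. Theorem 1 removes it in every compact metric space, at the price of tripling $L$. Proposition 4 shows that some price must be paid.

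### 1.3 Related Works

**Certified Lipschitz optimization.** In dimension one, Danilin (1971) and Hansen, Jaumard and Lu (1991) showed that the algorithm of Piyavskii (1972) and Shubert (1972) is within a constant factor of the best certificate. Bachoc et al. (2021) treated all dimensions, and de Montbrun and Gerchinovitz (2024) added multi-fidelity and noisy evaluations. Zhao (2026) removed the logarithm from the noiseless lower bound and proved the matching noisy lower bound. For Lipschitz classes in fixed dimension, those bounds have better logarithmic factors than ours. They rely on the geometry of the Lipschitz condition, and their constants are exponential in $d$.

**General classes.** The worst-case complexity of optimization over convex symmetric classes is classical (Wasilkowski, 1984; Novak, 1988; see also Krieg, 2026). We borrow from that theory the device of perturbing $f$ by a function that vanishes at all query points. Comparison with a handicapped clairvoyant algorithm is known as resource augmentation (Sleator and Tarjan, 1985; Kalyanasundaram and Pruhs, 2000). We know of no earlier instance-wise theorem for optimization over arbitrary classes.

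**Kernel bandits and pure exploration.** Worst-case guarantees for GP-UCB (Srinivas et al., 2010) without noise are given by Iwazaki (2025). Ma and Scarlett (2026) prove minimax lower bounds for general kernels, and Shekhar and Javidi (2022) prove instance-dependent regret bounds for Matérn kernels. Our determinant argument in Section 2 is adapted from the analysis of greedy bases by DeVore, Petrova and Wojtaszczyk (2013).

Our noisy algorithm combines four known ideas:

- elimination by experimental design (Soare et al., 2014; Fiez et al., 2019);
- robust importance-weighted estimation (Camilleri et al., 2021, who obtain instance-dependent upper bounds for kernels);
- affine estimation over convex classes (Donoho, 1994);
- a separate verification phase (Karnin, 2016).

What is new is a single complexity that bounds the cost from both sides for every convex class. For Hölder classes, Wang, Balakrishnan and Singh (2019) give local minimax rates under regularity conditions on the level sets. Theorem 3 concerns certification and needs no such condition.

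### 1.4 Recurring Notation

We fix a maximizer $x^\star$ of $f$ and write $\Delta:=\max f-f$ and $w:=\Delta+\varepsilon$. For a finite non-empty set $S\subset\mathcal X$, let
$$U_S(x):=\sup\{g(x):g\in\mathcal F,\ g|_S=f|_S\},\qquad P_S(x):=\sup\{h(x):h\in\mathcal H,\ h|_S=0\}.$$
The *envelope* $U_S$ is known once $f$ has been evaluated on $S$. The *power function* $P_S$ does not depend on $f$. Both are continuous and decrease as $S$ grows, and
$$f\le U_S\le f+P_S,\qquad 0\le P_S\le\varepsilon_0 .$$
We write $B(x,r)$ for a closed ball and $\log$ for the natural logarithm.

## 2 Warmup: GP-UCB Is Instance-Optimal for Every Kernel

Let $k$ be a continuous positive semidefinite kernel with $k(x,x)\le1$, and write $k_x:=k(\cdot,x)$. Let $\mathcal F$ be the ball of radius $L$ in its reproducing kernel Hilbert space (RKHS).

After $t$ evaluations, let $m_t$ be the minimum-norm interpolant, and let $\varsigma_t(x)$ be the distance from $k_x$ to the span of $k_{x_1},\dots,k_{x_t}$. Every $g\in\mathcal F$ consistent with the data satisfies $|g-m_t|\le L\varsigma_t$.

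GP-UCB queries a maximizer $x_t$ of $m_{t-1}+L\varsigma_{t-1}$. Call the maximum $u_t$. We recommend the best observed point and output the valid certificate $\xi_t:=\min_{i\le t}u_i-\max_{i\le t}f(x_i)$.

**Proposition 1.** *Let $f\in\mathcal F$ and $\varepsilon\le L$. Let $A$ be certified on the ball of radius $9L$, and allow it to query arbitrary bounded linear functionals of $f$. Then*
$$\sigma(\text{GP-UCB},f,\varepsilon)\le10\log_2(6L/\varepsilon)\,\sigma(A,f,\varepsilon).$$

*Proof.* Let $W$ be spanned by $k_{\hat x}$, where $\hat x$ is the recommendation of $A$ at time $\sigma(A,f,\varepsilon)$, and by the representers of the functionals queried until then. Its dimension is at most $n:=2\sigma(A,f,\varepsilon)$. If $h\perp W$ and $\|h\|\le8L$, then $A$ has the same run on $f$ and on $f+h$, and $h(\hat x)=0$. Hence $f(x)+h(x)\le f(\hat x)+\varepsilon$ for all $x$. Maximizing over $h$ gives
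$$8L\operatorname{dist}(k_x,W)\le w(x)\qquad\text{for all }x .$$

Suppose that GP-UCB has $\xi_T>\varepsilon$ for some $T\ge2n$. For each $t\le T$,
$$2L\varsigma_{t-1}(x_t)\ge u_t-f(x_t)\ge\max\{\Delta(x_t),\varepsilon\}\ge w(x_t)/2 .$$
Put $\phi_t:=4Lk_{x_t}/w(x_t)$. Each $\phi_t$ is at distance at least $1$ from the span of its predecessors, so the Gram matrix $G$ of $\phi_1,\dots,\phi_T$ has $\det G\ge1$. Moreover $\|\phi_t\|\le4L/\varepsilon$ and $\operatorname{dist}(\phi_t,W)\le1/2$.

Projecting on $W$ and on $W^\perp$ writes $G$ as a sum of two positive semidefinite matrices, one of rank at most $n$ and one of trace at most $T/4$. By Weyl's inequality, the $T-n$ smallest eigenvalues of $G$ sum to at most $T/4\le(T-n)/2$. Applying the arithmetic–geometric mean inequality to these, and separately to the $n$ largest, gives
$$1\le\det G\le\big(16L^2T/(n\varepsilon^2)\big)^n\,2^{-(T-n)} .$$
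With $y:=T/n$, this reads $2^{y-1}\le16yL^2/\varepsilon^2$. Since $y\le1.1\cdot2^{y/2}$, we obtain $y\le4\log_2(6L/\varepsilon)$, which also holds when $T<2n$. So GP-UCB certifies within $1+4n\log_2(6L/\varepsilon)\le5n\log_2(6L/\varepsilon)$ queries. ∎

## 3 Characterization of the Sample Complexity for Every Class

For a general class, the complexity is measured by
$$N(f,\theta,\varepsilon):=\min\big\{|S|:\ S\ne\varnothing,\ \ \theta P_S\le\Delta+\varepsilon\text{ on }\mathcal X\big\}.$$
This number is finite by equicontinuity. It is non-decreasing in $\theta$ and non-increasing in $\varepsilon$. For $L$-Lipschitz functions, $P_S=2L\operatorname{dist}(\cdot,S)$, so $N$ is a covering number with variable radii.

The set $S$ attaining $N$ depends on the unknown gap $\Delta$, so the algorithm cannot compute it. Instead, the algorithm identifies points at which the current power function is provably large compared with $\Delta$. It then looks for the smallest set that shrinks the power function at those points. The unknown optimal set is always a candidate, which bounds the cost of the step.

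> **Algorithm 1: c.SHRINK**, with parameter $\eta\in(0,1/2]$.
>
> Let $S$ denote the set of points queried so far. After each query, recommend the best point of $S$ and output $\xi:=\max U_S-\max_Sf$. Query an arbitrary first point, then repeat the following round.
>
> 1. Put $U:=U_S$, $P:=P_S$, $u:=\max(U+\eta P)$ and $E:=\{x:U(x)+2\eta P(x)\ge u\}$.
> 2. Query a maximizer $x^\circ$ of $U$. Halt if $\xi=0$.
> 3. Query a smallest non-empty set $T$ such that $P_T\le(1-\eta)P$ on $E$.

The certificates are valid on $\mathcal F$ by the definition of $U_S$. The algorithm does not need to know $\varepsilon$.

**Theorem 1.** *Let $f\in\mathcal F$ and $\varepsilon\in(0,\varepsilon_0]$.*

*(i) If $f+\theta\mathcal H\subset\mathcal G$, then $\mathrm{OPT}_{\mathcal G}(f,\varepsilon)\ge N(f,\theta,\varepsilon)/2$.*

*(ii) Let $\lambda\in(0,1]$ satisfy $\mathcal F-f\subset\lambda\mathcal H$, which always holds for $\lambda=1$. Then*
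$$\sigma(\mathrm{c.SHRINK},f,\varepsilon)\le\frac7{\eta^2}\log\Big(\frac{2\varepsilon_0}{\eta\varepsilon}\Big)\,N\Big(f,\frac{\lambda+2\eta}{1-\eta},\eta\varepsilon\Big).$$

*Proof.* (i) Suppose that an algorithm certified on $\mathcal G$ has $\xi_n\le\varepsilon$ on $f$. Let $S:=\{x_1,\dots,x_n,\hat x_n\}$. If $h\in\mathcal H$ vanishes on $S$, the first $n$ rounds on $f+\theta h$ are the same as on $f$. Hence $f+\theta h\le f(\hat x_n)+\varepsilon$ everywhere. This gives $\theta P_S\le\Delta+\varepsilon$, so $N\le n+1\le2n$.

(ii) The hypothesis gives $U_S\le f+\lambda P_S$ for every $S$. Put $\theta:=(\lambda+2\eta)/(1-\eta)$. Define the *excess* of a round as $e:=u-\max f\ge0$. In the first round, $e\le2\varepsilon_0$.

*A small excess yields a certificate.* We have $U(x^\circ)\ge\max f$ and $U(x^\circ)+\eta P(x^\circ)\le\max f+e$. Therefore $P(x^\circ)\le e/\eta$. After Step 2,
$$\xi\le U(x^\circ)-f(x^\circ)\le P(x^\circ)\le e/\eta . \tag{1}$$
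In particular, Step 3 is reached only when $e>0$.

*A round is cheap.* Every $x\in E$ satisfies
$$(\lambda+2\eta)P(x)\ge U(x)+2\eta P(x)-f(x)\ge u-f(x)=\Delta(x)+e .$$
So any set $T$ with $\theta P_T\le\Delta+e$ satisfies $P_T\le(1-\eta)P$ on $E$. Step 3 is therefore well defined and makes at most $N(f,\theta,e)$ queries.

*The excess decreases geometrically.* Let $U',P',e'$ be the quantities of the next round, and put $V:=U'+\eta P'$. On $E$ we have $V\le U+\eta(1-\eta)P\le u-\eta^2P$. Outside $E$ we have $V\le U+\eta P<u-\eta P$. We also have $V\le f+(1+\eta)P$ everywhere. Thus, at every point,
$$V-\max f\le e-\eta^2P\qquad\text{and}\qquad V-\max f\le2P .$$
Averaging these two bounds with weights proportional to $2$ and $\eta^2$ eliminates $P$. It gives $e'\le e/(1+\eta^2/2)$.

*Counting.* Put $Z:=\eta^{-2}\log(2\varepsilon_0/(\eta\varepsilon))\ge4$ and $N:=N(f,\theta,\eta\varepsilon)$. Since $\log(1+\eta^2/2)\ge\eta^2/3$, at most $3Z+1$ rounds have $e>\eta\varepsilon$. Each costs at most $1+N\le2N$ queries. By (1), the first query of the following round gives $\xi\le\varepsilon$. The total is at most $2+2(3Z+1)N\le7ZN$. ∎

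**Corollary 1.** *For all $f\in\mathcal F$ and $\varepsilon\in(0,\varepsilon_0]$,*
$$\sigma(\mathrm{c.SHRINK},f,\varepsilon)\le14\eta^{-2}\log\big(2\varepsilon_0/(\eta\varepsilon)\big)\,\mathrm{OPT}_{\mathcal G}(f,\eta\varepsilon)$$
*with $\mathcal G=\mathcal F^{1+6\eta}$. If $\mathcal F$ is the ball of radius $L$ of a seminorm, one can take for $\mathcal G$ the ball of radius $L+2\|f\|+12\eta L$. With $\eta=1/4$, a comparison at equal accuracy also holds:*
$$\sigma(\mathrm{c.SHRINK},f,\varepsilon)\le112\log(8\varepsilon_0/\varepsilon)\,N(f,8,\varepsilon)\le224\log(8\varepsilon_0/\varepsilon)\,\mathrm{OPT}_{\mathcal F^8}(f,\varepsilon). \tag{2}$$

*Proof.* We have $(\lambda+2\eta)/(1-\eta)\le\lambda+6\eta$, so (i) and (ii) apply to any $\mathcal G\supset f+(\lambda+6\eta)\mathcal H$. Take $\lambda=1$ in general, and $\lambda=(L+\|f\|)/(2L)$ for a ball. For (2), use $N(f,2,\varepsilon/4)\le N(f,8,\varepsilon)$. ∎

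## 4 Characterization with Noisy Evaluations

In this section $\mathcal F$ is convex and its members are bounded by $1$ in absolute value. A query at $x$ returns $f(x)$ plus independent standard Gaussian noise. An algorithm may randomize, and it stops at a time $\tau$ with a recommendation $\hat x$. It is *$(\varepsilon,\delta)$-certified on* $\mathcal G$ if
$$\mathbb P_g\big(\tau<\infty,\ \max g-g(\hat x)>\varepsilon\big)\le\delta\qquad\text{for all }g\in\mathcal G .$$

Finite sets are now replaced by measures. Let $E\subset\mathcal X$ and $v:E\to(0,\infty)$. A finite Borel measure $\mu$ on $\mathcal X$ *resolves $(E,v)$ at level $\theta$* if
$$h\in\theta\mathcal H,\quad\int h^2\,d\mu\le1\quad\Longrightarrow\quad h(x)-h(y)\le v(x)+v(y)\ \text{ for all }x,y\in E .$$
Define
$$D(f,\theta,\varepsilon):=\inf\{\mu(\mathcal X):\mu\text{ resolves }(\mathcal X,w)\text{ at level }\theta\}.$$
The constraint on $\mu$ is convex.

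Fix a finite set $\mathcal X_0$ such that every $x\in\mathcal X$ has some $x'\in\mathcal X_0$ with $\sup_{g\in\mathcal F}|g(x)-g(x')|\le\varepsilon/2$. Put $M:=|\mathcal X_0|$ and $m:=\lceil\log_2(8/\varepsilon)\rceil$.

**Theorem 2.** *Let $f\in\mathcal F$, $\varepsilon\in(0,1]$ and $\delta\in(0,1/16]$.*

*(i) If $f+\theta\mathcal H\subset\mathcal G$, every algorithm that is $(\varepsilon,\delta)$-certified on $\mathcal G$ satisfies*
$$\mathbb E_f\tau\ge\tfrac12D(f,\theta,\varepsilon)\log(1/\delta).$$

*(ii) Algorithm 2 in Section A is $(\varepsilon,\delta)$-certified on $\mathcal F$. With $\theta_0=416$ and an absolute constant $C$, it satisfies*
$$\mathbb E_f\tau\le C\big(D(f,\theta_0,\varepsilon)+1\big)\big(\log(1/\delta)+m\log(mM)\big).$$

Suppose that $\log(1/\delta)\ge m\log(mM)$. Then one algorithm is within an absolute constant factor of every algorithm certified on $\mathcal F^{\theta_0}$, up to an additive $O(\log(1/\delta))$. We have not optimized $\theta_0$.

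Part (ii) uses only that the noise is centered with variance at most $1$. A class bounded by $K\ge1$ is therefore handled by rescaling, which multiplies $D$ by $K^2$ and replaces $\varepsilon$ by $\varepsilon/K$ in $m$. The proof of (ii) is in Section A.

*Proof of (i).* Assume $\mathbb E_f\tau<\infty$. Let $\nu(E)$ be the expected number of queries in $E$ under $f$. Suppose that $h\in\theta\mathcal H$ satisfies $h(x)-h(y)>w(x)+w(y)$ for some $x,y$.

No point $z$ is $\varepsilon$-optimal for both $f+h$ and $f-h$. Indeed, the first property gives $h(x)-h(z)\le w(x)$, and the second gives $h(z)-h(y)\le w(y)$.

So for one $g\in\{f+h,f-h\}$, the event that the algorithm stops with a point that is not $\varepsilon$-optimal for $g$ has probability at least $1/2$ under $f$. It has probability at most $\delta$ under $g$. The chain rule and the data-processing inequality for relative entropy, used as in Kaufmann, Cappé and Garivier (2016), give
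$$\tfrac12\int h^2\,d\nu\ge\mathrm{kl}(\tfrac12,\delta)=\tfrac12\log\frac1{4\delta(1-\delta)}>\tfrac14\log\frac1\delta .$$
Hence $2\nu/\log(1/\delta)$ resolves $(\mathcal X,w)$ at level $\theta$. Its mass is $2\mathbb E_f\tau/\log(1/\delta)$. ∎

## 5 Integral Characterization for Smooth Classes

Let $\mathcal X=[0,1]^d$ with the sup norm $|\cdot|$, and let $s>1$. Let $\mathcal F$ be a ball of radius $L$ in the Hölder space $C^s$ or in the Sobolev space $W_2^{s+d/2}$. Up to equivalence of norms, the latter is the RKHS of the Matérn kernel of smoothness $s$. Define
$$\varphi_y(r):=r^{s-1}\min\{r,|y-x^\star|\},\qquad r_f(y):=\max\{r\in[0,1]:\varphi_y(r)\le w(y)\},$$
$$\rho(x):=\inf_{y\in\mathcal X}\big(|x-y|+r_f(y)\big),\qquad I_q(f,\varepsilon):=\int_{\mathcal X}\frac{dx}{\rho(x)^{d+q}} .$$
Here $\varphi_y(r)$ is the amount by which a smooth perturbation at scale $r$ can change $f(y)-f(x^\star)$. Thus $r_f(y)$ is the resolution needed to compare $y$ with $x^\star$, and $\rho$ is its largest 1-Lipschitz minorant.

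**Theorem 3.** *For every $\theta>0$ there are $c,C>0$, depending only on $\theta$ and $\mathcal F$, such that for all $f\in\mathcal F$ and $\varepsilon\in(0,1]$,*
$$\frac{c\,I_0(f,\varepsilon)}{\log(2/\varepsilon)}\le N(f,\theta,\varepsilon)\le C\,I_0(f,\varepsilon),\qquad c\,I_{2s}(f,\varepsilon)\le D(f,\theta,\varepsilon)+1\le C\,I_{2s}(f,\varepsilon).$$

The proof is in Section B. Since $\theta$ affects only the constants, the enlargement can be dropped.

**Corollary 2.** *Let $\|f\|<L$, $\varepsilon\le\min\{1,\varepsilon_0\}$ and $\delta\le1/16$. With exact evaluations and $\eta=1/4$,*
$$\frac{c\,I_0}{\log(2/\varepsilon)}\le\mathrm{OPT}_{\mathcal F}(f,\varepsilon)\le\sigma(\mathrm{c.SHRINK},f,\varepsilon)\le C\,I_0\log(2/\varepsilon).$$
*With noise, every algorithm that is $(\varepsilon,\delta)$-certified on $\mathcal F$ has $\mathbb E_f\tau\ge(c\,I_{2s}-1)\log(1/\delta)$, while Algorithm 2 has*
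$$\mathbb E_f\tau\le C\,I_{2s}\big(\log(1/\delta)+\log^2(2/\varepsilon)\big).$$
*Here $C$ depends only on $\mathcal F$, and $c$ only on $\mathcal F$ and $L-\|f\|$.*

*Proof.* We have $f+\theta\mathcal H\subset\mathcal F$ for $\theta=(L-\|f\|)/(2L)$, and we can take $M\le(C/\varepsilon)^d$. Combine Theorem 3 with Theorems 1 and 2 and with (2). ∎

**Examples.** For constant $f$, we get $I_{2s}\asymp\varepsilon^{-2-d/s}$.

Next let $s\ge2$ and $\Delta(x)\asymp|x-x^\star|^2$, and put $b:=\varepsilon^{1/(2s-2)}$. Then $r_f(y)\gtrsim|y-x^\star|+b$, and $r_f(y)\asymp b$ at distance $\sqrt\varepsilon$ from $x^\star$. Hence $\rho(x)\asymp|x-x^\star|+b$ and $I_{2s}\asymp\varepsilon^{-s/(s-1)}$. This is the rate of Polyak and Tsybakov (1990) for smooth strongly concave functions. Here it is attained with a global certificate and no concavity assumption.

The direct analogue $\int w^{-2-d/s}$ of the Lipschitz formula is wrong in this example when $s>2$. It is too large for $d=1$, and it stays bounded for large $d$.

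## 6 Optimality of the Comparison

We first show that the radius $L+2\|f\|$ in Corollary 1 is exact. The case $\alpha=1$ below shows that $\mathcal F^\theta$ is insufficient for every $\theta<1$.

**Proposition 2.** *Let $\alpha\in(0,1]$, $1\le L'<1+2\alpha$ and $n\ge3$. There is a norm on the functions on a finite set, whose unit ball has $\varepsilon_0\le52/\alpha$, with the following property. For every algorithm $A$ certified on the unit ball, there is an $f$ with $\|f\|=\alpha$ such that:*

- *$\sigma(A,f,\varepsilon)\ge n-1$ for all $\varepsilon<1+2\alpha-L'$;*
- *three queries certify zero error for $f$ on the ball of radius $L'$.*

*Proof.* Let $\mathcal X=\{o,p,y_1,\dots,y_n,z_1,\dots,z_n\}$ and
$$\|h\|:=\max\Big\{\max_{i,j}|h(y_i)-h(z_j)+h(p)|,\ \tfrac\alpha{13}\|h\|_\infty\Big\}.$$
Put $b:=L'-\alpha\in[0,2)$. Define $f_0$ by
$$f_0(o)=0,\quad f_0(p)=-10,\quad f_0(y_i)=-b,\quad f_0(z_j)=\alpha-b-10 .$$
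Let $f_j$ be $f_0$ with its value at $z_j$ lowered by $2\alpha$. Then $\|f_j\|=\alpha$.

Suppose that $\|g\|\le L'$ and that $g=f_j$ at $o,p,z_j$. Then $g(y_i)\le g(z_j)-g(p)+L'=0$ for all $i$. Also $g(z_k)\le g(y_1)+g(p)+L'<0$ for all $k$. So these three queries prove that $o$ is a maximizer.

Now run $A$ on $f_0$ for $n-2$ rounds. Some $z_j$ is not queried, so the run on $f_j$ is identical. At any time $t\le n-2$, some $y_i$ is unqueried and differs from $\hat x_t$. Raise $f_0$ at this point by $1+\alpha$. The resulting function has norm $1$ and produces the same run. For this function, the error of $\hat x_t$ is at least $1+\alpha-b=1+2\alpha-L'$. So $\xi_t$ is at least this large. ∎

The next two results are proved in Section C. The first uses a classical bisection adversary.

**Proposition 3.** *For every $\theta>0$ there are a convex class $\mathcal F$ and a constant $c>0$ with the following properties.*

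- *$\mathrm{OPT}_{\mathcal F^\theta}(f,\varepsilon')\le3$ for all $f\in\mathcal F$ and $\varepsilon'>0$.*
- *Every algorithm $A$ certified on $\mathcal F$ has $\sup_{f\in\mathcal F}\sigma(A,f,\varepsilon)\ge c\log(1/\varepsilon)$ for all $\varepsilon\le1/2$.*

**Proposition 4.** *Let $d\ge2$ and $\alpha\in(0,1]$. Let $\mathcal F$ be the class of 1-Lipschitz functions on $[0,1]^d$ for the sup norm, and let $\varepsilon$ be small enough in terms of $d$. For every algorithm $A$ certified on $\mathcal F$, there is an $\alpha$-Lipschitz $f$ with*
$$\sigma(A,f,\varepsilon)\ge c\,\frac{(1+\alpha/2)^d}{d\log(4d)}\,\mathrm{OPT}_{\mathcal F}(f,\varepsilon),$$
*where $c>0$ is an absolute constant.*

So without enlargement, an exponential gap remains even when the slope of $f$ is far below the known bound.

## 7 Conclusions and Open Problems

**Contributions.** For an arbitrary class, finding a certificate costs only a logarithmic factor more than checking one for a slight enlargement of the tripled class. Neither the tripling nor the logarithm can be avoided. A similar principle holds under noise for convex classes. For smooth classes, it gives an explicit complexity for each function.

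**Limitations and open problems.** The comparison is informative when $\mathcal F^\theta$ resembles $\mathcal F$. It says little about a class such as the concave functions, whose differences form a much richer class.

Our results count evaluations only. Step 3 of c.SHRINK is a covering problem that may be computationally hard, although GP-UCB avoids it for kernels.

With noise, we do not know the smallest valid $\theta_0$, or the best possible replacement for the term $m\log(mM)$. The logarithmic gap in the noiseless part of Corollary 2 also remains open.

# Supplementary Material

## A Missing Proofs of Section 4

We first turn a resolving measure into an estimator of differences.

**Lemma 1.** *Let $\mu$ have mass $n>0$ and resolve $(E,v)$ at level $\theta$, and let $k\ge1$ be an integer. From $k\lceil40\theta^2n\rceil$ noisy evaluations, one can compute numbers $\widehat\Gamma(x,y)$ such that, for every $f\in\mathcal F$ and every pair $x,y\in E$,*
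$$\mathbb P\Big(\big|\widehat\Gamma(x,y)-(f(x)-f(y))\big|>\tfrac2\theta\big(v(x)+v(y)\big)\Big)\le2^{-k/2}.$$

*Proof.* Fix $x,y$ and put $\omega:=v(x)+v(y)$. Since $\mathcal H$ is convex and symmetric, the Minkowski functional $p$ of $\theta\mathcal H$ is a seminorm on $V:=\operatorname{span}\mathcal H$. The hypothesis and homogeneity give
$$|h(x)-h(y)|\le\omega\max\{p(h),\|h\|_{L^2(\mu)}\}\qquad(h\in V).$$
View this functional as defined on the diagonal of $V\times L^2(\mu)$, and extend it by the Hahn–Banach theorem. We obtain $a\in L^2(\mu)$ with $\|a\|_{L^2(\mu)}\le\omega$ and
$$\Big|h(x)-h(y)-\int ah\,d\mu\Big|\le\omega\,p(h)\qquad(h\in V).$$

Fix $f_0\in\mathcal F$. Draw $Z\sim\mu/n$, observe the noisy value $Y$ at $Z$, and form
$$W:=f_0(x)-f_0(y)+n\,a(Z)\big(Y-f_0(Z)\big).$$
Since $p(f-f_0)\le1/\theta$, the mean of $W$ is within $\omega/\theta$ of $f(x)-f(y)$. Since $|f-f_0|\le2$, its variance is at most $5n\omega^2$.

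By Chebyshev's inequality, an average of $\lceil40\theta^2n\rceil$ copies deviates from its mean by more than $\omega/\theta$ with probability at most $1/8$. The median of $k$ such averages does so with probability at most $2^k8^{-k/2}=2^{-k/2}$. Take this median as $\widehat\Gamma(x,y)$. The same evaluations serve all pairs. ∎

Put $t_i:=2^{1-i}$, so that $t_0=2$ and $\varepsilon/8<t_m\le\varepsilon/4$. Put
$$k:=\lceil2\log_2(16mM^2)\rceil,\qquad k_j:=\lceil2\log_2(16M2^j/\delta)\rceil .$$
The algorithm runs independent trials $j=1,2,\dots$.

Within trial $j$, for $E\subset\mathcal X_0$ and $t:E\to\{t_0,\dots,t_m\}$, the routine $\mathrm{Compare}(E,t,k)$ looks for a measure of mass $2^j$ that resolves $(E,13t)$ at level $416$. If there is none, the trial is abandoned. Otherwise the routine applies Lemma 1. Each estimate then has error at most $(t(x)+t(y))/16$, except with probability $2^{-k/2}$. There are countably many possible calls, so all the measures can be fixed in advance.

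> **Algorithm 2.** For $j=1,2,\dots$, run the following trial.
>
> 1. *Search.* Put $E_0:=\mathcal X_0$. For $i=0,\dots,m-1$, call $\mathrm{Compare}(E_i,t_i,k)$ and put
> $$E_{i+1}:=\{x\in E_i:\widehat\Gamma(y,x)\le3t_i/8\text{ for all }y\in E_i\}.$$
> Abandon the trial if this set is empty.
> 2. Pick $\hat x\in E_m$. For $x\in\mathcal X_0$, put $t(x):=t_i$, where $i$ is the last index with $x\in E_i$.
> 3. *Verification.* Call $\mathrm{Compare}(\mathcal X_0,t,k_j)$. If $\widehat\Gamma(x,\hat x)+t(x)/8\le\varepsilon/2$ for all $x\in\mathcal X_0$, stop and recommend $\hat x$.

**Proof of Theorem 2(ii).** Let $x^\circ$ maximize $f$ on $\mathcal X_0$, and put $\Delta_0:=f(x^\circ)-f$. Then $\Delta\le\Delta_0+\varepsilon/2$.

*Correctness.* Condition on any outcome of the search in trial $j$. Since $t(\hat x)=t_m\le t(x^\circ)$, the estimate $\widehat\Gamma(x^\circ,\hat x)$ has error at most $t(x^\circ)/8$, except with probability $\delta2^{-j}$. If it does, and the trial stops, then $\Delta_0(\hat x)\le\varepsilon/2$ and so $\Delta(\hat x)\le\varepsilon$. Summing over $j$ bounds the error probability by $\delta$.

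*Existence of the measures.* Write $D:=D(f,416,\varepsilon)$. Let $j_0$ be the least $j\ge1$ with $2^j>\min\{D,M/\varepsilon^2\}$. We claim that for $j\ge j_0$, a call is not abandoned if $\Delta_0\le t$ on $E$.

Indeed, $t>\varepsilon/8$, so $w\le\Delta_0+3\varepsilon/2\le13t$ on $E$. Any measure resolving $(\mathcal X,w)$ therefore resolves $(E,13t)$. The measure with mass $\varepsilon^{-2}$ at each point of $\mathcal X_0$ also resolves $(E,13t)$, because it forces $|h|\le\varepsilon$ on $\mathcal X_0$. Adding mass preserves the property, which proves the claim.

*Success of a trial.* Let $j\ge j_0$. By a union bound, with probability at least $7/8$, every estimate used in the trial meets its error bound. We show that the trial then stops.

By induction, $x^\circ\in E_i$ and $\Delta_0\le t_i$ on $E_i$. This holds for $i=0$. At stage $i$, the call is not abandoned and the errors are at most $t_i/8$. So $x^\circ$ survives, and every survivor has $\Delta_0\le t_i/2=t_{i+1}$. Moreover, every removed point has $\Delta_0>t_i/4$.

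Thus $\Delta_0\le t$ on $\mathcal X_0$, and the verification call is not abandoned. For each $x\in\mathcal X_0$,
$$\widehat\Gamma(x,\hat x)+t(x)/8\le\Delta_0(\hat x)+\big(t(x)/4-\Delta_0(x)\big).$$
The first term is at most $\varepsilon/4$. The bracket is negative for removed points, and at most $\varepsilon/16$ on $E_m$. So the test is passed.

*Cost.* Put $\Lambda:=\log(1/\delta)+m\log(mM)$. Trial $j$ uses at most $C2^j(\Lambda+j)$ evaluations. A trial $j>j_0$ is reached with probability at most $8^{-(j-j_0)}$. Hence $\mathbb E_f\tau\le C'2^{j_0}(\Lambda+j_0)$. Finally, $2^{j_0}\le2(D+1)$ and $j_0\le1+\log_2(M/\varepsilon^2)\le C''\Lambda$. ∎

## B Missing Proofs of Section 5

Constants in this section depend only on $\mathcal F$ and $\theta$, unless we say otherwise. We use two standard properties of both spaces.

**Bumps.** For each $\psi\in C_c^\infty(\mathbb R^d)$, the functions $r^s\psi((\cdot-y)/r)$ have norms bounded uniformly over $y\in\mathcal X$ and $r\le1$. This follows by scaling.

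**Local polynomial approximation.** There is an integer $\ell\ge1$ with the following property. For each $h$ and each cube $Q\subset\mathcal X$ of side $r$, some polynomial $p$ of degree at most $\ell$ satisfies
$$\sup_Q|h-p|+r\sup_Q|\nabla(h-p)|\le C\|h\|r^s .$$
For $C^s$ this is Taylor's theorem. For $W_2^{s+d/2}$ it follows from the Bramble–Hilbert lemma (Dupont and Scott, 1980) and the Sobolev embedding.

Let $G_Q$ be the regular grid of $(\ell+1)^d$ points in $Q$. Equivalence of norms on polynomials then gives
$$\sup_Q|h|+r\sup_Q|\nabla h|\le C\Big(\max_{G_Q}|h|+\|h\|r^s\Big). \tag{3}$$

**Proof of Theorem 3.** Below, $r$ ranges over $1,\frac12,\frac14,\dots$. Let $Y_r$ be a maximal subset of $\{r_f\le r\}$ with pairwise distances larger than $r$. Then $|Y_1|=1$. Since $r_f\ge\varepsilon^{1/s}$, only $O(\log(2/\varepsilon))$ of these sets are non-empty. Put $\Sigma_q:=\sum_r|Y_r|r^{-q}$.

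*Step 1: $\Sigma_q\asymp I_q$ for $q\in\{0,2s\}$.* Every point with $\rho<r$ is within $2r$ of $Y_r$. So $\operatorname{vol}\{\rho<r\}\le(4r)^d|Y_r|$. Splitting the integral dyadically in $\rho\le1$ gives $I_q\le C\Sigma_q$.

Conversely, the sets $B(y,r/2)\cap\mathcal X$ for $y\in Y_r$ are disjoint. They have volume at least $(r/2)^d$ and lie in $\{\rho\le2r\}$. Hence
$$\Sigma_q\le C\int_{\mathcal X}\sum_{r\ge\rho(x)/2}r^{-d-q}\,dx\le CI_q .$$

*Step 2: upper bounds.* Let $\gamma\in(0,1]$ be chosen below. For each $r$ with $Y_r\ne\varnothing$ and each $y\in Y_r\cup\{x^\star\}$, cover $B(y,r)\cap\mathcal X$ by $O(\gamma^{-d})$ cubes $Q\subset\mathcal X$ of side $\gamma r$. Let $S$ consist of $x^\star$ and all the grids $G_Q$. Let $\mu$ put mass $(\gamma r)^{-2s}$ on each point of each grid. Then $|S|\le C_\gamma\Sigma_0$ and $\mu(\mathcal X)\le C_\gamma\Sigma_{2s}$.

Let $h\in\theta\mathcal H$ either vanish on $S$ or satisfy $\int h^2d\mu\le1$. By (3), on each of the balls at scale $r$,
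$$|h|\le C(\gamma r)^s,\qquad|\nabla h|\le C(\gamma r)^{s-1},$$
with $C$ independent of $\gamma$.

Given $y\in\mathcal X$, choose $r$ with $r/2<r_f(y)\le r$. Then $y$ lies in one of the balls at scale $r$. Use the gradient bound on $B(x^\star,r)$ if $|y-x^\star|\le r$, and the bound on values otherwise. This gives
$$|h(y)-h(x^\star)|\le C\gamma^{s-1}\varphi_y(r)\le2^sC\gamma^{s-1}\varphi_y(r/2)\le2^sC\gamma^{s-1}w(y).$$
Since $s>1$, we can fix $\gamma$ so that the right side is at most $w(y)$. It follows that $\theta P_S\le w$ and that $\mu$ resolves $(\mathcal X,w)$. Together with Step 1 and $I_{2s}\ge1$, this proves both upper bounds.

*Step 3: each ball must be sampled.* Let $\chi$ be smooth with values in $[0,1]$, equal to $1$ on $B(0,1)$ and supported in $B(0,2)$. Let $K\ge2$ be chosen below. Take $r\le1/K$ and $y\in Y_r$, and put $R:=Kr$. Since $r_f(y)\le r<1$, we have $w(y)\le\varphi_y(r)$. Define
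$$h(x):=\begin{cases}c_0R^s\,\chi(2(x-y)/R)&\text{if }|y-x^\star|\ge R,\\ c_0R^{s-1}(x_i-y_i)\,\chi((x-y)/R)&\text{otherwise,}\end{cases}$$
where $i$ is a coordinate with $|x_i^\star-y_i|=|x^\star-y|$.

For a small $c_0>0$ independent of $K$, we have $h\in\theta\mathcal H$. The function $h$ is supported in $B(y,2R)$ and bounded by $2c_0R^s$. If $K$ is large enough, then
$$|h(y)-h(x^\star)|=c_0\varphi_y(R)\ge c_0K^{s-1}w(y)>w(y)+w(x^\star).$$
So every $S$ with $\theta P_S\le w$ meets $B(y,2Kr)$. Likewise, every $\mu$ resolving $(\mathcal X,w)$ gives this ball mass at least $c\,r^{-2s}$.

*Step 4: lower bounds.* Go through the balls of Step 3 in order of increasing $r$. Keep each ball that is disjoint from those already kept. Every ball then meets a kept ball whose scale is no larger than its own. By the separation of $Y_{r'}$, a kept ball at scale $r$ meets at most $C$ balls at each scale $r'\ge r$. Therefore
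$$\sum_{r\le1/K}|Y_r|r^{-2s}\le C\sum_{\text{kept balls}}r^{-2s}\le C\mu(\mathcal X),$$
$$\sum_{r\le1/K}|Y_r|\le C\log(2/\varepsilon)\cdot\#\{\text{kept balls}\}\le C\log(2/\varepsilon)\,|S| .$$
The scales $r>1/K$ contribute $O(1)$ to $\Sigma_0$ and to $\Sigma_{2s}$. Step 1 now gives both lower bounds. ∎

## C Missing Proofs of Section 6

### C.1 Proof of Proposition 3

Put $K:=2+2\theta$ and
$$\mathcal F:=\{g\in C^2[-1,1]:|g''+K|\le1,\ |g'(0)|\le1\}.$$
Every $f\in\mathcal F$ has an interior maximizer $x^\star$, and every member of $\mathcal F^\theta$ is concave. A concave function that agrees with $f$ at $x^\star$ and $x^\star\pm t$ is at most $f(x^\star)+\max_\pm\Delta(x^\star\pm t)$. Taking $t$ small proves the first claim.

For the second claim, fix $\psi\in C^2(\mathbb R)$ supported in $[-1,1]$ with $|\psi''|\le1$ and $\psi(u)=\beta u$ on $[-\frac12,\frac12]$, for some $\beta\in(0,\frac14]$. Put $r_k:=(\beta/K)^k$. We construct $f_k\in\mathcal F$ and $J_k=(c_k-r_k,c_k+r_k)$ with two properties:

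- on $J_k$, the function $f_k$ equals a constant minus $K(x-c_k)^2/2$;
- the first $k$ queries of $A$ on $f_k$ avoid $J_k$.

Start with $f_0(x)=-Kx^2/2$ and $c_0=0$. Given $f_k$, let
$$f_k^\pm:=f_k\pm r_k^2\,\psi\big((\cdot-c_k)/r_k\big).$$
These functions agree with $f_k$ outside $J_k$. They belong to $\mathcal F$, because $f_k''=-K$ on $J_k$ and because the derivative at $0$ changes only when $k=0$, by $\pm\beta$.

They have the required quadratic form on the disjoint subintervals $(c_k,c_k+2r_{k+1})$ and $(c_k-2r_{k+1},c_k)$ of $J_k$, respectively. Query $k+1$ is the same for both functions and misses one of these intervals. Choose that interval and its function as $J_{k+1}$ and $f_{k+1}$.

The first $n$ rounds on $f_n$, $f_n^+$ and $f_n^-$ coincide. Each recommendation in these rounds misses one of the two intervals. By concavity, its error for the corresponding function is at least $Kr_{n+1}^2/2$. Thus $\sigma(A,f_n,\varepsilon)>n$ whenever $\varepsilon<K(\beta/K)^{2n+2}/2$. Since also $\sigma\ge1$, the claim follows. ∎

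### C.2 Proof of Proposition 4

Put $R:=(1+\alpha/2)\varepsilon$, $v:=(2R)^d$ and $n:=\lceil4d\log(4d)/v\rceil$. Draw $z_1,\dots,z_n$ independently and uniformly from $[\varepsilon,1-\varepsilon]^d$, which has volume at least $1/2$. Let
$$f(x):=-\alpha\max_i\big(\varepsilon/2-|x-z_i|\big)_+ .$$
This function is $\alpha$-Lipschitz, and $\max f=f(0)=0$.

Associate with each point $x$ the ball $B(x,\varepsilon-f(x))$. If the origin is queried and the balls of the queried points cover $\mathcal X$, then the origin is certified $\varepsilon$-optimal. Conversely, once an algorithm certifies accuracy $\varepsilon$, the balls of its queries and of its recommendation cover $\mathcal X$. To see this, apply its guarantee to $\min_x\big(f(x)+|\cdot-x|\big)$, with the minimum taken over those points.

*There is a short certificate.* We use the random covering argument of Rogers (1957). The ball of $z_i$ has radius $R$, and all balls have radius at least $\varepsilon$. Divide $\mathcal X$ into $\lceil d/\varepsilon\rceil^d\le(4d)^d/v$ equal cubes.

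Consider a cube whose center is at distance at least $3\varepsilon$ from the boundary. It lies in $B(z_i,R)$ with probability at least $(1-1/d)^dv\ge v/4$. So it lies in none of these balls with probability at most $(4d)^{-d}$. For small $\varepsilon$, the other cubes form a fraction at most $(4d)^{-d}$ of the total.

Query the origin, all the $z_i$, and the centers of the cubes not contained in any $B(z_i,R)$. The expected number of queries is at most $1+n+2/v\le6d\log(4d)/v$. So with probability at least $1/2$,
$$\mathrm{OPT}_{\mathcal F}(f,\varepsilon)\le12d\log(4d)/v . \tag{4}$$

*The algorithm does not find it.* Modify $A$ so that, after certifying accuracy $\varepsilon$, it queries its recommendation and stops. Consider its first $T$ queries. Say that $z_i$ is *hit* if one of them is at distance less than $\varepsilon/2$ from $z_i$.

Until $z_i$ is hit, the run coincides with the run on the function built without $z_i$. That run is independent of $z_i$, so $z_i$ is hit with probability at most $2T\varepsilon^d$.

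A query with $f(x)=0$ has a ball of volume $(2\varepsilon)^d$. Any other query has its ball inside $B(z_i,3\varepsilon/2)$ for a hit point $z_i$. Since $n\le5d\log(4d)/(2\varepsilon)^d$, the expected covered volume is at most
$$T(2\varepsilon)^d+2nT\varepsilon^d(3\varepsilon)^d\le T(2\varepsilon)^d\big(1+10d\log(4d)(3/4)^d\big)\le C_0T(2\varepsilon)^d ,$$
where $C_0$ is an absolute constant.

Take $T:=\lfloor(2\varepsilon)^{-d}/(4C_0)\rfloor$. By Markov's inequality, $\sigma(A,f,\varepsilon)<T$ has probability at most $1/4$. So some realization of $f$ satisfies both (4) and $\sigma(A,f,\varepsilon)\ge T$. Since $v/(2\varepsilon)^d=(1+\alpha/2)^d$, the proposition follows. ∎
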